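\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Propo}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Nn}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{Dense phase transitions for self-similar and self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We show that on a half-line $q\le-\eps$ the $L^q$-spectrum of a self-similar measure can be, up to normalisation, any Lipschitz convex function with an asymptote, and that the multifractal formalism can hold at the same time. In particular, any countable set of phase transitions can be prescribed there. Dense phase transitions also occur with purely rational data. We construct a Zariski dense family of integer matrices whose pressure has a corner at every rational $q<-\eps$, and a strongly separated self-affine measure whose phase transitions are dense in $(1+\eps,+\infty)$.

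\section{Introduction}

Fix invertible affine contractions $f_1,\dots,f_\ell$ of $\R^d$ and a probability vector $(p_1,\dots,p_\ell)$. There is a unique probability measure $\mu$ such that
$$\mu=\sum_{i=1}^\ell p_i\,\mu\circ f_i^{-1}.$$
It is called {\em self-affine}, and {\em self-similar} when the $f_i$ are similarities. Overlaps are allowed. We ask how irregular the multifractal spectra of such a measure can be.

We first recall the objects involved. For a compactly supported probability measure $\mu$, let $E_\alpha$ be the set of $x\in\supp\mu$ at which the local dimension
$$\alpha(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}$$
equals $\alpha$. The {\em singularity spectrum} is the function $\alpha\mapsto\dim E_\alpha$, where $\dim$ is Hausdorff dimension. The {\em $L^q$-spectrum} is the convex function
$$\tau(q)=\limsup_{r\to0}\frac{\log Z(q,r)}{\log(1/r)},\qquad Z(q,r)=\sup\sum_i\mu(B(x_i,r))^q,$$
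where the supremum is over families of disjoint closed balls centred in $\supp\mu$. One always has
$$\dim E_\alpha\le\tau^*(\alpha):=\inf_{q\in\R}(\alpha q+\tau(q))$$
(see \cite{BMP,LN,Ol}), and the {\em multifractal formalism} holds at $\alpha$ when there is equality. General theorems giving equality usually require $\alpha=-\tau'(q)$ (e.g.\ \cite{BMP,LN,F07}). It is therefore important to understand the points where $\tau$ has no derivative, which are called {\em phase transitions}.

In the classical situations there are few of them. The spectrum of a self-similar measure is analytic under the open set condition \cite{CM,AP}, and that of a quasi-Bernoulli measure is differentiable \cite{He}. For self-similar measures on the line, there is no positive phase transition in the equicontractive finite type case \cite{F03}, and at most one under exponential separation \cite{Sh,BF}. Overlaps can create negative ones. Feng \cite{F05} found one for the golden Bernoulli convolution, Lau and Wang \cite{LW} found one for the threefold convolution of the Cantor measure, and Testud \cite{Te} obtained arbitrarily large finite numbers of them. We know of no earlier self-similar or self-affine example with infinitely many.

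Much more is possible for objects defined by infinitely many parameters. Batakis and Testud \cite{BT} constructed inhomogeneous Bernoulli products whose phase transitions are dense in $(1,+\infty)$. Barral \cite{Ba} characterised the $L^q$-spectra of general measures, and Kucherenko and Quas \cite{KQ} prescribed the pressure of a continuous potential on a half-line. We show that finitely many affine maps are enough to produce this kind of behaviour.

For a non-empty compact set $S\subset\R^2$ put
$$h_S(q)=\max\{x+qy\;;\;(x,y)\in S\}.$$
On a half-line $(-\infty,-\eps]$, these are exactly the Lipschitz convex functions having an asymptote at $-\infty$. We write $f\simeq g$ if $f-cg$ is affine for some $c>0$. Section 2 is devoted to the following result.

\begin{Theorem}\label{ss}
Let $S\subset\R^2$ be non-empty and compact, and let $\eps>0$. There is a self-similar measure on $\R$, with all contraction ratios equal to $10^{-4}$, such that
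\begin{enumerate}
\item $\tau\simeq h_S$ on $(-\infty,-\eps]$, and the upper limit defining $\tau$ is a limit there;
\item $\dim E_\alpha=\tau^*(\alpha)$ whenever $-\tau'(q^+)\le\alpha\le-\tau'(q^-)$ for some $q<-\eps$.
\end{enumerate}
\end{Theorem}

Thus the shape of the right end of the singularity spectrum is prescribed as well. In terms of the distributional second derivative of $\tau$, we get a characterisation.

\begin{Corollary}\label{cor}
Let $\nu$ be a positive measure on $(-\infty,-\eps)$. There are a self-similar measure and $c>0$ with $\tau''=c\nu$ on this half-line if and only if $\int|t|\,d\nu(t)<\infty$. In particular, every countable subset of $(-\infty,-\eps)$ is the set of phase transitions of some self-similar measure in this half-line.
\end{Corollary}

In Theorem \ref{ss} the set $S$ is stored in the digits of four real translation parameters. One might still expect piecewise smoothness when all the data are rational. A second, independent construction shows that this is false too. It concerns the pressure of a finite list of matrices,
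$$P(q)=\lim_{n\to\infty}\frac1n\log\sum_{i_1,\dots,i_n}\|M_{i_1}\cdots M_{i_n}\|^q,$$
which is, up to an additive constant, the moment Lyapunov exponent of their random product. For matrices generating a Zariski dense subsemigroup of $GL_D(\R)$, $P$ is analytic on a neighbourhood of $[0,+\infty)$ \cite{LP,GL,Ru}. The question of differentiability at negative $q$ was raised, for non-negative matrices, in \cite{FL}, and an example with a freezing transition is given in \cite{MQ}. In Section 3 we prove the following.

\begin{Theorem}\label{mat}
Let $\eps>0$. There is a finite list of invertible matrices with non-negative integer entries, generating a Zariski dense subsemigroup of some $GL_D(\R)$, such that $P$ is differentiable at $q<-\eps$ if and only if $q$ is irrational.

More generally, let $A$ be the attractor of finitely many affine contractions of $\R^d$ and let $F:\R^d\to\R^2$ be a polynomial map, all coefficients being rational. Then the matrices can be chosen so that $P\simeq h_{F(A)}$ on $(-\infty,-\eps]$.
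\end{Theorem}

By the analyticity just quoted, $\eps$ cannot be taken equal to $0$ here. In Section 4 we return to measures.

\begin{Theorem}\label{sa}
Let $\eps>0$.
\begin{enumerate}
\item There is a self-affine measure $\mu$ on some $\R^D$, with rational coefficients, equal weights, Zariski dense linear parts and pairwise disjoint pieces $f_i(\supp\mu)$, such that $q>1+\eps$ is a phase transition if and only if $\tau(q)$ is rational. These points are dense in $(1+\eps,+\infty)$.
\item There is a self-similar measure on $\R$, with rational weights and maps $x\mapsto(x+k)/b$ where $b$ and the $k$'s are integers, whose reduction modulo $1$ has a phase transition at $q<-\eps$ if and only if $q$ is rational.
\end{enumerate}
In both cases the upper limit defining $\tau$ is a limit on the stated range.
\end{Theorem}

The first measure has its transitions at $q>1$, like the example of \cite{BT}. The mechanism is different: in \cite{BT} they come from partition functions which oscillate with the scale, whereas here the limit exists and the measure is specified by finitely many integers.

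Throughout, logarithms are in base $2$. For a word $w=i_1\dots i_n$ we write $|w|=n$, $p_w=p_{i_1}\cdots p_{i_n}$, $M_w=M_{i_1}\cdots M_{i_n}$, and likewise for compositions of maps.

\section{Proof of Theorem \ref{ss}}

We may replace $S$ by its convex hull, and then by a set $cS+z$ with $c>0$. So we assume that $S$ is convex and lies in the triangle with vertices $(0,0),(1,0),(0,1)$. Put $h=h_S$ and note that $h(q)\ge q$ for $q\le0$. In this section $q\le-\eps$.

We start from an inhomogeneous product with oscillating frequencies, as in \cite{BT}. Let
$$\E=\{100,200,300,400\},\qquad g=3+3/\eps,$$
$$\gamma_{100}=\gamma_{200}=1,\qquad\gamma_{300}=2,\qquad\gamma_{400}=\gamma_0=2^g.$$
To the four sets $\{100\}$, $\{100,200\}$, $\{300\}$, $\{400\}$ we attach the points $(0,0)$, $(1,0)$, $(0,1)$, $(0,g)$. If $(\E_s)_{s\ge1}$ is a sequence of these sets, with attached points $(x_s,y_s)$, then $\E_s$ has $2^{x_s}$ elements, each of weight $2^{y_s}$. Put
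$$\Pi_n(q)=\prod_{s=1}^n\sum_{e\in\E_s}\gamma_e^q=\prod_{s=1}^n2^{x_s+qy_s}.$$

\begin{Lemma}\label{seq}
The sequence $(\E_s)$ can be chosen so that every point of $S$ is a limit point of the averages $\frac1n\sum_{s\le n}(x_s,y_s)$ and, for all $q\le-\eps$,
\begin{equation}\label{ren}
\Pi_n(q)\le2^{nh(q)},\qquad\sum_{n\ge0}\gamma_0^q\,\Pi_n(q)\,2^{-(n+1)h(q)}\le1.
\end{equation}
\end{Lemma}

\begin{proof}
For each $z$ in the triangle there is a sequence of vertices whose $j$th partial sum is within $2$ of $jz$ in each coordinate, for all $j$. Indeed, choose at each step a vertex whose count is furthest behind its quota. The three deficits have sum $0$ and stay greater than $-1$.

Choose $z_k\in S$ so that, for each $z$ in a countable dense subset of $S$, there are infinitely many $k$ with $z_k=z_{k+1}=\dots=z_{k^2}=z$. Our sequence is a succession of stretches. The $k$th stretch consists of $(0,g)$ followed by the first $k$ vertices associated with $z_k$. The assertion on limit points follows.

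Each stretch, complete or only begun, contributes to $\log\Pi_n(q)-nh(q)$ at most
$$qg-h(q)+2+2|q|\le2-|q|(g-3)\le-1.$$
This gives the first inequality, and also
$$\sum_{n\ge0}\Pi_n(q)2^{-nh(q)}\le1+\sum_{k\ge1}(k+1)2^{-k}=4.$$
Finally $\gamma_0^q2^{-h(q)}\le2^{-|q|(g-1)}\le1/8$.
\end{proof}

Fix such a sequence. A word $e_1\dots e_n$ over $\E$ is {\em valid} if $e_j\in\E_{n+1-j}$ for all $j$. Note the reversed order, which ensures that suffixes of valid words are valid. The empty word is valid.

We now build a measure whose lightest points are coded by valid words separated by zeros. That points which avoid the overlaps are light is familiar from Bernoulli convolutions \cite{JSS}. The second inequality in \eqref{ren} says that concatenating valid words gains no pressure, as in Hofbauer's renewal examples \cite{Ho}.

Put $b=10^4$, $\psi_k(x)=(x+k)/b$ for $k\in\R$, and
$$J=[-2,5],\qquad V=(-1,1),\qquad\Nn=\E+\{-20,0,20\},$$
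$$t_e=20\sum_{s\ge1\,;\ e\notin\E_s}b^{-s}\qquad(e\in\E).$$
We call {\em reserved} the intervals $e+V$ with $e\in\E\cup\{0\}$, and $3b+e+V$ with $e\in\Nn\cup\{0\}$. Their centres are at least $20$ apart. Our system consists of the maps $\psi_k$ for the following digits:
\begin{itemize}
\item[(a)] $k=e$, for $e\in\E\cup\{0\}$;
\item[(b)] $k=3b+e-3$, for $e\in\Nn$;
\item[(c)] $k=e-3-t_e$ and $k=e-3+t_e$, for $e\in\E$;
\item[(d)] all integers $k$ such that $k+J$ lies in $bJ$ and meets no reserved interval.
\end{itemize}
A digit $e$ of type (a) has weight $p_e=\eta\gamma_e$. The other digits are called {\em heavy} and have weight $p=\eta2^gb^{1/\eps}$. The constant $\eta$ makes the total weight $1$. Let $\mu$ be the resulting self-similar measure; it is supported in $J$. The choice of $p$ gives
\begin{equation}\label{big}
bp^q\le\eta^q2^{gq}\le\eta^q2^{x_s+qy_s}\quad\text{for all }s.
\end{equation}
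If $H\subset J$ denotes the attractor of the heavy maps alone, then
\begin{equation}\label{heavy}
\mu(B(x,7b^{-n}))\ge p^n\qquad(x\in H,\ n\ge0).
\end{equation}
We also need two open subsets of $(-\frac1{10},\frac1{10})$:
$$U=\bigcup_{e\in\E\cup\{0\}}\psi_e(V),\qquad O=\bigcup_u\psi_u\psi_0(V),$$
where $u$ runs over all finite words over $\Nn$. We have $bO=V\cup(\Nn+O)$, and the points of $\Nn\cup\{0\}$ are at least $20$ apart. By induction on $|u|$ it follows that
\begin{equation}\label{O}
\psi_u(z)\in O\iff z\in O\qquad(u\text{ a word over }\Nn,\ |z|<2).
\end{equation}

\begin{Lemma}\label{gap}
We have $\mu(3+O)=0$ and $J\setminus(U\cup(3+O))\subset H$.
\end{Lemma}

\begin{proof}
No interval $k+J$, with $k$ a digit, meets $3b+V$. Hence $\mu(3+\psi_0(V))=0$. For $e\in\Nn$, the only one which meets $3b+e+V$ comes from the corresponding digit (b). Hence $\mu(3+\psi_e(A))=p\,\mu(3+A)$ for Borel sets $A\subset V$. This proves the first assertion.

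For the second, it is enough to show that the bounded set $H'=J\setminus(U\cup(3+O))$ is covered by its images under the heavy maps. Let $x\in H'$. If $bx$ lies in a reserved interval, then $x=3+\psi_e(z)$ with $e\in\Nn$ and $z\in V\setminus O$. So $x$ is the image of $3+z\in H'$ by a map (b). Otherwise $bx$ lies in a component of $bJ$ minus the reserved intervals. This component has integer endpoints and length at least $18$, so $bx\in k+([-2,-1]\cup[4,5])$ for some digit $k$ of type (d). Since $[-2,-1]\cup[4,5]\subset H'$, we are done.
\end{proof}

The next lemma explains the role of the digits (c).

\begin{Lemma}\label{test}
Let $w=e_1\dots e_m$ be a word over $\E$.
\begin{enumerate}
\item If $w$ is valid and $A\subset[-\frac12,\frac12]$ is a Borel set, then $\mu(\psi_w\psi_0(A))=p_wp_0\,\mu(A)$.
\item If $m\ge1$, $e_1\notin\E_m$ and $y\in V\setminus\bigcup_{e\in\E}\psi_e(V)$, then $\psi_w(y)\in H$.
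\end{enumerate}
\end{Lemma}

\begin{proof}
Listing the intervals $k+J$ which meet $e+V$, we get, for $A'\subset V$ and $e\in\E$,
\begin{equation}\label{rec}
\begin{split}
\mu(\psi_0(A'))&=p_0\,\mu(A'),\\
\mu(\psi_e(A'))&=p_e\,\mu(A')+p\,\mu(3+A'+t_e)+p\,\mu(3+A'-t_e).
\end{split}
\end{equation}
This settles the case $m=0$. For $m\ge1$ write $t=t_{e_1}=\sum_sd_sb^{-s}$ with $d_s\in\{0,20\}$, and put $\theta=\sum_{s>m}d_sb^{m-s}\in[0,\frac1{10})$ and $w'=e_2\dots e_m$. For $y\in V$,
$$\psi_{w'}(y)\pm t=\psi_{u^\pm}\Big(y\pm\frac{d_m+\theta}b\Big),\qquad u^\pm=(e_2\pm d_1)\dots(e_m\pm d_{m-1}).$$
The $u^\pm$ are words over $\Nn$, so \eqref{O} gives, for each sign,
\begin{equation}\label{iff}
\psi_{w'}(y)\pm t\in O\iff by\pm(d_m+\theta)\in bO.
\end{equation}

In case 1 we have $d_m=0$. For $y\in\psi_0(A)$, both numbers $by\pm\theta$ lie in $V\subset bO$. By \eqref{iff} and Lemma \ref{gap}, the last two terms of \eqref{rec} vanish for $e=e_1$ and $A'=\psi_{w'}\psi_0(A)$. We conclude by induction, since $w'$ is valid.

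In case 2 we have $d_m=20$. Suppose that both numbers $by\pm(20+\theta)$ lie in $bO$. They are then at distance less than $1$ from elements $e^\pm$ of $\Nn\cup\{0\}$, and necessarily $e^+-e^-=40$. The only such pairs are $e^\pm=e\pm20$ with $e\in\E$. Averaging gives $|by-e|<1$, which was excluded. So, by \eqref{iff} and Lemma \ref{gap}, one of the points $3+\psi_{w'}(y)\pm t$ belongs to $H$. Its image by the heavy map with digit $e_1-3\mp t$ is $\psi_w(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
We shall prove that
\begin{equation}\label{tau}
\tau(q)=\frac{h(q)+q\log\eta}{\log b}.
\end{equation}
Call {\em chain} a word $w_10w_20\dots w_k0$, $k\ge0$, in which all the $w_j$ are valid. By \eqref{ren} and induction on $l$,
\begin{equation}\label{chain}
\sum_{u\text{ chain},\ |u|=l}p_u^q\le\big(\eta^q2^{h(q)}\big)^l.
\end{equation}

{\em Upper bound.} Let $x\in\supp\mu$ and $n\ge1$. We claim that $x$ is within $2b^{-n}$ of $\psi_{uv}(H)$, where $u$ is a chain of some length $l$, and $v$ is a prefix, of some length $i$, of a valid word of length $m\le n-l$.

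If $x\notin U$, then $x\in H$ by Lemma \ref{gap}, and we take $u$ and $v$ empty. Otherwise write $x=\psi_w(y)$ with $y\in V$, where $w$ is a word over $\E\cup\{0\}$ of greatest possible length not exceeding $n$. If $|w|<n$, then $y\notin U$. If $|w|=n$, replace $y$ by $1/2$, which moves $x$ by less than $2b^{-n}$. In both cases $y\in V\setminus U\subset H$. Split $w$ at its zeros into words over $\E$. If all of them are valid, the claim holds with $uv=w$. If not, let $uv$ be the part of $w$ preceding the first letter which violates validity, and apply part 2 of Lemma \ref{test}. The claim is proved.

By \eqref{heavy}, it follows that $\mu(B(x,9b^{-n}))\ge p_up_vp^{n-l-i}$. In a family of disjoint balls of radius $9b^{-n}$, at most $2b^{n-l-i}$ centres correspond to a given pair $(u,v)$. Therefore
$$Z(q,9b^{-n})\le2\sum_{l,m,i}\Big(\sum_up_u^q\Big)\Big(\sum_vp_v^q\Big)(bp^q)^{n-l-i}.$$
Here $\sum_vp_v^q$ is the product of the numbers $\eta^q2^{x_s+qy_s}$ over $m-i<s\le m$. Using \eqref{big} for the other $n-l-i$ indices $s\le n-l$, we get
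$$\Big(\sum_vp_v^q\Big)(bp^q)^{n-l-i}\le\eta^{q(n-l)}\Pi_{n-l}(q).$$
With \eqref{ren} and \eqref{chain}, this yields $Z(q,9b^{-n})\le2(n+1)^3(\eta^q2^{h(q)})^n$. As $Z(q,r)$ is non-increasing in $r$ for $q<0$, we have the inequality $\le$ in \eqref{tau}.

{\em Lower bound.} Fix $z=(x,y)\in S$. Take lengths $n_k\to\infty$ along which the averages of Lemma \ref{seq} tend to $z$, and put $N_k=\sum_{j\le k}(n_j+1)$. By repeating terms we can ensure that $N_{k+1}/N_k\to1$. Let $\W_k$ be the set of chains $w_10\dots w_k0$ with $|w_j|=n_j$. Then
$$\#\W_k=2^{(x+o(1))N_k},\qquad p_u=\big(\eta2^{y+o(1)}\big)^{N_k}\quad(u\in\W_k).$$
The intervals $I_u=\psi_u([-\frac12,\frac12])$, $u\in\W_k$, are disjoint and have length $b^{-N_k}$. They are centred in $\supp\mu$, because $0$ is the fixed point of $\psi_0$. By part 1 of Lemma \ref{test}, $\mu(I_u)=p_u\,\mu([-\frac12,\frac12])$. Hence
$$\liminf_{r\to0}\frac{\log Z(q,r)}{\log(1/r)}\ge\frac{x+qy+q\log\eta}{\log b}.$$
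Maximising over $z$ proves \eqref{tau} and the existence of the limit.

{\em The formalism.} Let $C_z=\bigcap_k\bigcup_{u\in\W_k}I_u$. If $u\in\W_k$, a point $\xi\in C_z\cap I_u$ lies in $\psi_u(U)$, so
$$B(\xi,b^{-N_k}/4)\subset I_u\subset B(\xi,b^{-N_k}).$$
Thus the local dimension of $\mu$ at every point of $C_z$ is a true limit, equal to $\alpha_z=-(y+\log\eta)/\log b$. In the same way, the product measure which gives mass $1/\#\W_k$ to each $I_u$ has local dimension $x/\log b$ on $C_z$. So $\dim E_{\alpha_z}\ge x/\log b$.

Finally let $q<-\eps$ and $-\tau'(q^+)\le\alpha\le-\tau'(q^-)$. Since $S$ is convex, the subgradients of $h$ at $q$ are the ordinates of the points of $S$ maximising $x+qy$. So $\alpha=\alpha_z$ for one of these points, and then $x/\log b=\alpha q+\tau(q)=\tau^*(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\int|t|\,d\nu<\infty$, let $S$ be the closure of the bounded set of points $\int_{t\le u}(-t,1)\,d\nu(t)$, $u\in\R$. Then $h_S(q)=\int(q-t)_+\,d\nu(t)$, so $h_S''=\nu$ and Theorem \ref{ss} applies. The phase transitions in $(-\infty,-\eps)$ are the atoms of $\nu$.

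Conversely, the spectrum of a self-similar measure is finite, and $\tau(\lambda q)\le\lambda\tau(q)$ for $\lambda\ge1$ since $Z(\lambda q,r)\le Z(q,r)^\lambda$. It follows that the intercepts $\tau(q)-q\tau'(q^\pm)$ of its supporting lines lie in $[0,\tau(0)]$. As the derivative of the intercept is $-q\tau''$, the integral of $|q|$ against $\tau''$ over $(-\infty,0)$ is at most $\tau(0)$.
\end{proof}

\section{Proof of Theorem \ref{mat}}

From now on $\|M\|$ is the sum of the entries of the non-negative matrix $M$, $|\cdot|_1$ is the $\ell^1$ norm, and $\un=(1,\dots,1)$. Let $A$ and $F$ be as in Theorem \ref{mat}. We prove a more precise statement, which will be used again in Section 4.

\begin{Propo}\label{main}
There are a set $S=cF(A)+z\subset[0,1]^2$ with $c>0$, a constant $C_0$, and invertible non-negative rational matrices $M_1,\dots,M_\ell$ of some size $D$, with the following properties, where $h=h_S$.
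\begin{itemize}
\item[(i)] For all $q\le-\eps$ we have $\sum_w\|M_w\|^q\,2^{-|w|h(q)}\le C_0$, the sum being over all finite words.
\item[(ii)] For each $(x,y)\in S$ there are sets $\W_n$ of words of length $n$ such that $\#\W_n=2^{nx+o(n)}$ and $\|M_w\|=2^{ny+o(n)}$ uniformly in $w\in\W_n$.
\item[(iii)] For every $\rho>0$, the matrices $\rho M_i$ generate a Zariski dense subsemigroup of $GL_D(\R)$.
\end{itemize}
\end{Propo}

The idea is that a word has a small norm only if the lengths of its runs carry out a linear recursion, and that the letter frequencies then give a point of $S$. We first put this recursion in a positive form, by a device going back to Turakainen \cite{Tu}.

\begin{Lemma}\label{nf}
There are $r\ge3$, a positive rational probability vector $v\in\R^r$, and positive rational $r\times r$ matrices $B_1,\dots,B_m$ with all column sums equal to $1/2$, such that the first two coordinates of the vectors
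\begin{equation}\label{freq}
\frac13\sum_{n\ge0}B_{\omega_n}\cdots B_{\omega_1}v,\qquad\omega\in\{1,\dots,m\}^{\mathbb N},
\end{equation}
describe a set $S=cF(A)+z\subset[0,1]^2$ with $c>0$.
\end{Lemma}

\begin{proof}
We may assume $F(0)=0$. Let $f_1,\dots,f_m$ generate $A$, and let $\mathcal P$ be the space of polynomial maps $G:\R^d\to\R^2$ with $G(0)=0$ and degree at most that of $F$. For a rational $\theta>0$, define linear maps $L_i$ of $\R^2\oplus\mathcal P$ by
$$L_i(z,G)=\big(\theta\,G(f_i(0)),\ G\circ f_i-G(f_i(0))\big).$$
For $n\ge1$, the first component of $L_{\omega_n}\cdots L_{\omega_1}(0,F)$ is
$$\theta F(f_{\omega_1\dots\omega_n}(0))-\theta F(f_{\omega_1\dots\omega_{n-1}}(0)).$$
The sums over $n$ of these components thus describe $\theta F(A)$. Replacing $(f_i)$ by a high iterate and taking $\theta$ small, we make the $L_i$ as small as we wish.

Identify $\R^2\oplus\mathcal P$ with $\R^{r-1}$ through the coefficients, and then with the hyperplane $\un^\perp\subset\R^r$ by appending a last coordinate. Define $B_i=L_i$ on $\un^\perp$ and $B_i\un=\un/2$, and put $v=\un/r+\theta(0,F)$. The columns of $B_i$ have sum $1/2$. The entries of $B_i$ are close to $1/(2r)$ and those of $v$ are close to $1/r$, so all are positive. The lemma holds with $c=\theta^2/3$.
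\end{proof}

Consider the alphabet $\mathcal A=\{0\}\cup(\{1,\dots,m\}\times\{1,\dots,r\})$. With $(\mathbf e_j)$ the standard basis of $\R^r$, put
$$\chi(0)=0,\quad\sigma(0)=v,\qquad\chi(i,j)=\mathbf e_j,\quad\sigma(i,j)=B_i\mathbf e_j,$$
and extend $\chi$ and $\sigma$ additively to words. We write $\chi_1,\chi_2$ for the first two coordinates of $\chi$. A pair of consecutive letters $aa'$ is
\begin{itemize}
\item {\em inner} if $a'=a$, or if $a=(i,j)$ and $a'=(i,j+1)$;
\item a {\em joint} if $a$ is $0$ or some $(i,r)$, and $a'$ is some $(i',1)$;
\item {\em forbidden} otherwise.
\end{itemize}
A non-empty word is {\em legal} if it has no forbidden pair. Cutting it at its joints, we write it as a succession of {\em blocks}
$$w=u_0u_1\dots u_t,\qquad u_0=0^L,\quad L\ge0,\quad t=t(w)\ge0.$$
For $k\ge1$ the letters of $u_k$ have a common first coordinate $\omega_k$, its type. The block is determined by $\omega_k$ and $\chi(u_k)$, and $\sigma(u_k)=B_{\omega_k}\chi(u_k)$. Taking $u_k$ empty for $k>t$, we define the {\em defect}
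$$\Delta(w)=\sum_{k=1}^{t+1}|d_k|_1,\qquad d_k=\chi(u_k)-\sigma(u_{k-1}).$$

\begin{Lemma}\label{shadow}
For every legal word $w$ there is $(x,y)\in S$ such that
$$\big|\chi_1(w)-|w|x\big|\le4\Delta(w),\qquad\big|\chi_2(w)-|w|y\big|\le4\Delta(w).$$
Moreover, if $\lambda>0$ is small enough, then $\sum_{w\text{ legal}}2^{-2\Delta(w)}\lambda^{t(w)+1}\le1/2$.
\end{Lemma}

\begin{proof}
Extend $\omega_1\dots\omega_t$ to an infinite sequence $\omega$ and put
\begin{equation}\label{vk}
v_k=L\,B_{\omega_{k-1}}\cdots B_{\omega_1}v\qquad(k\ge1).
\end{equation}
The errors $g_k=\chi(u_k)-v_k$ satisfy $g_1=d_1$ and $g_{k+1}=B_{\omega_k}g_k+d_{k+1}$. Since the $B_i$ have $\ell^1$ operator norm $1/2$, we get $|g_k|_1\le\Delta$ and $\sum_k|g_k|_1\le2\Delta$. The vector $\sum_kv_k$ has norm $2L$, and its first two coordinates are $3L(x,y)$ with $(x,y)\in S$. So $\chi_1(w)$, $\chi_2(w)$ and $|w|$ are within $2\Delta$ of $3Lx$, $3Ly$ and $3L$. This gives the first assertion.

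Next, $L2^{-t}=|g_{t+1}|_1\le\Delta$, so that
$$2\Delta\ge L2^{-t}+\sum_{k=1}^t|d_k|_1.$$
Fix $t$, $L$ and the types, and sum over $\chi(u_t),\dots,\chi(u_1)$ in this order. Each summation gives a factor at most $4^r$, because $\sum_{n\in\Z}2^{-|n-s|}\le4$ for all real $s$. There are $m^t$ choices of types, and $\sum_{L\ge0}2^{-L2^{-t}}\le2^{t+1}$. The sum in the statement is thus at most $2\lambda\sum_{t\ge0}(2m4^r\lambda)^t$.
\end{proof}

We now make the norm of a product detect the defect. A norm is a sum over paths, and each path will guess the signs of the coordinates of the $d_k$. Comparing consecutive run lengths in this way is an idea from the theory of weighted automata \cite{ABK}.

Fix an integer $\kappa\ge4+6/\eps$ such that all the vectors $\kappa\sigma(a)$ are integral, and an integer $\Lambda\ge1$ such that $\lambda=\Lambda^{-\eps/2}$ suits Lemma \ref{shadow}. A rational $\delta>0$ will be chosen below. The {\em states} are the triples $(a,\xi,\zeta)$ with $a\in\mathcal A$ and $\xi,\zeta\in\{-1,1\}^r$. For $a'\in\mathcal A$ we define a matrix $K_{a'}$ indexed by the states. Its entry from $(a,\xi,\zeta)$ to $(a',\xi',\zeta')$ is
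$$2^{\kappa(\xi'\cdot\chi(a')-\zeta'\cdot\sigma(a'))}\times
\begin{cases}
1&\text{if $aa'$ is inner and }(\xi',\zeta')=(\xi,\zeta),\\
\Lambda&\text{if $aa'$ is a joint and }\xi'=\zeta,\\
\Lambda&\text{if $aa'$ is forbidden},\\
0&\text{otherwise.}
\end{cases}$$
Its diagonal entries at the states with $a\ne a'$ equal $\delta$, and its remaining entries vanish. If the states with $a=a'$ are listed last, $K_{a'}$ is triangular with positive diagonal. So it is invertible.

Suppose that a path along a legal word uses no entry $\delta$ and carries the signs $(\xi_k,\xi_{k+1})$ on the block $u_k$. Apart from the factors $\Lambda$, its weight is $2$ to the power
\begin{equation}\label{tel}
\kappa\sum_{k=0}^t\big(\xi_k\cdot\chi(u_k)-\xi_{k+1}\cdot\sigma(u_k)\big)=\kappa\sum_{k=1}^{t+1}\xi_k\cdot d_k\le\kappa\Delta(w).
\end{equation}
Equality holds for a suitable choice of signs.

\begin{Lemma}\label{low}
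If cutting a word $w$ at its forbidden pairs gives the legal words $w_1,\dots,w_s$, then
$$\|K_w\|\ge\prod_{j=1}^s\Lambda^{(t(w_j)+1)/2}\,2^{\kappa\Delta(w_j)}.$$
\end{Lemma}

\begin{proof}
Since $r\ge3$, we can start from a state whose letter forms a forbidden pair with the first letter of $w$. At a forbidden pair all new signs are allowed, so one path achieves equality in \eqref{tel} on every $w_j$. It collects a factor $\Lambda$ at the start of each non-empty block, and $w_j$ has at least $\max(1,t(w_j))$ such blocks.
\end{proof}

Given $\omega$ and $L\ge2$, let $t=\lceil\log L\rceil$. Let $w(\omega,L)=0^Lu_1\dots u_t$ be the word in which $u_k$ has type $\omega_k$ and $\chi(u_k)$ is obtained by rounding up the coordinates of the vector $v_k$ of \eqref{vk}. These coordinates are positive, so the word is legal. If $(x,y)\in S$ corresponds to $\omega$ in \eqref{freq}, then $w=w(\omega,L)$ satisfies
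\begin{equation}\label{good}
\Delta(w)=O(t),\qquad(|w|,\chi_1(w),\chi_2(w))=3L(1,x,y)+O(t).
\end{equation}

\begin{Lemma}\label{up}
If $\delta$ is small enough, then $1\le\|K_{w(\omega,L)}\|\le2^{O(t^2)}$ for all $\omega$ and $L$.
\end{Lemma}

\begin{proof}
The lower bound follows from Lemma \ref{low}. Call {\em run} a maximal string of equal letters of $w=w(\omega,L)$; there are $rt+1$ runs. Since $v$ and the $B_i$ are positive, there is an integer $C$, independent of $\omega$ and $L$, such that each block is at most $C$ times as long as any of its runs.

Consider a path of non-zero weight. We say that it {\em rests} at a letter if it uses one of the added diagonal entries $\delta$, and that it {\em reads} the letter otherwise. Once it has read a letter, it reads the rest of the run without changing state. So a path is determined by its initial state and, for each run, the number of rests and the final state. There are therefore $2^{O(t^2)}$ paths, each with at most $rt+1$ factors $\Lambda$.

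Suppose that the path rests $n$ times. Call a block {\em whole} if the path reads a letter in each of its runs. The other blocks have total length at most $Cn$. All the letters read in a whole block are read with the same signs, and the rule $\xi'=\zeta$ holds between two consecutive whole blocks. So there are sign vectors $\xi_0,\dots,\xi_{t+1}$ such that each whole block $u_k$ is read with $(\xi_k,\xi_{k+1})$.

Compare our path with the path in \eqref{tel} for these signs. Leaving aside the factors $\Lambda$ and $\delta$, their exponents differ on at most $(C+1)n$ letters, and by at most $4\kappa$ on each. The weight of our path is thus at most
$$\Lambda^{rt+1}\,2^{\kappa\Delta(w)}\big(2^{4\kappa(C+1)}\delta\big)^n.$$
For $\delta=2^{-4\kappa(C+1)}$ this is $2^{O(t)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Form a list containing $K_a$ twice if $a=(i,1)$, the matrix $2K_a$ once if $a=(i,2)$, and $K_a$ once for every other letter $a$. A word $w$ over $\mathcal A$ corresponds to $2^{\chi_1(w)}$ products of members of the list, all equal to $2^{\chi_2(w)}K_w$.

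Let $q\le-\eps$. For a legal word $w$, Lemma \ref{shadow} and the choice of $\kappa$ give
$$\chi_1(w)+q\chi_2(w)-|w|h(q)+q\kappa\Delta(w)\le\big(4+4|q|-\kappa|q|\big)\Delta(w)\le-2\Delta(w).$$
By Lemmas \ref{low} and \ref{shadow}, the sum in (i) is then at most
$$\sum_{s\ge0}\Big(\sum_{w\text{ legal}}2^{-2\Delta(w)}\lambda^{t(w)+1}\Big)^s\le2.$$

For (ii), choose $L$ with $0\le n-|w(\omega,L)|=O(\log n)$. Take the products corresponding to $w(\omega,L)$ and complete them to length $n$ by a power of $M_1$. As $M_1$ is invertible, this changes the norms by a factor $2^{O(\log n)}$. We conclude by \eqref{good} and Lemma \ref{up}.

To get (iii), take an invertible integer matrix $R$ with all entries at least $\Gamma\ge2$. Add to the list the matrices $R$, $2R$ and $R(I+E_{ij})$, $i\ne j$, where the $E_{ij}$ are the matrix units. The Zariski closure of a semigroup of invertible matrices is a group. Whatever $\rho$ is, it now contains $2I$ and the $I+E_{ij}$, so it is $GL_D(\R)$. Property (ii) is unaffected. If $R'$ is one of the $D^2-D+2$ new matrices, then $\|MR'M'\|\ge\Gamma\|M\|\|M'\|$ for non-negative $M,M'$. Since $2^{-h(q)}\le2^{|q|}$, the sum in (i) is now at most
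$$\sum_{s\ge0}2^{s+1}\big((D^2-D+2)(\Gamma/2)^{-\eps}\big)^s,$$
which is finite for large $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mat}]
By (i) and (ii), $P=h\simeq h_{F(A)}$ on $(-\infty,-\eps]$. Clearing denominators adds a linear function to $P$. This proves the general statement.

For the first statement, take $F$ to be the identity and $A\subset\R^2$ the attractor of
$$f_0(z)=\tfrac14R_0z,\quad f_1(z)=\tfrac14R_1z+\binom32,\qquad
R_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\ R_1=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
By the Euclidean algorithm, $(a_w,c_w)=R_w\un$ runs exactly once through the pairs of coprime positive integers as $w$ runs through the finite binary words. Put $z_w=4^{-|w|}R_w\un$. Then $\sum_wz_w=4\cdot\un$, and the translation vector of $f_1$ is $z_\emptyset+\sum_wz_{0w}$. So $f_0$ and $f_1$ preserve the compact set of all subsums of $\sum z_w$, and this set contains $A$.

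On the other hand, for $t\in(0,+\infty]$ let $\Sigma(t)$ be the sum of the $z_w$ with $a_w/c_w\ge t$. Then
$$\Sigma(t)=f_0(\Sigma(t-1))\ \text{ if }t>1,\qquad\Sigma(t)=f_1\Big(\Sigma\Big(\frac t{1-t}\Big)\Big)\ \text{ if }t\le1.$$
Hence all the $\Sigma(t)$ belong to $A$. For $q<0$, the point $\Sigma(-q)$ maximises $x+qy$ among all subsums, so
$$h_A(q)=\sum_w4^{-|w|}(a_w+qc_w)_+.$$
The second derivative of this function is a finite, purely atomic measure whose atoms are the negative rationals.
\end{proof}

We close this section with a consequence of the fact that the construction is effective: {\em no algorithm decides whether the pressure of a given list of invertible integer matrices is differentiable on $(-\infty,-1)$}. Indeed, given finitely many pairs $(u_i,u_i')$ of non-empty words over $\{1,2\}$, it is undecidable whether $u_{i_1}u_{i_2}\ldots=u'_{i_1}u'_{i_2}\ldots$ for some infinite sequence of indices \cite{Ruo}. Following Dube \cite{Du}, read the two sides as expansions in base $4$. The resulting pairs $(x,x')$ form the attractor $A'$ of rational affine contractions, and there is a solution exactly when $\beta=\min_{A'}(x-x')^2\in[0,1)$ vanishes. Take $\eps=1$, $A=A'\times[0,1]$ and $F(x,x',s)=(s,s(x-x')^2)$. Then $h_{F(A)}(q)=\max(0,1+q\beta)$ for $q<0$, which is differentiable on $(-\infty,-1)$ if and only if $\beta=0$.

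\section{Proof of Theorem \ref{sa}}

We use the matrices $M_1,\dots,M_\ell$ of Proposition \ref{main} for the set $A$ generated by $f_0,f_1$ above. Thus the corners of $h$ on $(-\infty,0)$ are the rationals.

\begin{proof}[Proof of part 1]
For $q>1$, negative powers of norms govern the spectrum of typical self-affine measures, as in Falconer's formula \cite{Fa}. Non-negativity lets us obtain this relation with explicit translations.

Let $k$ be a large integer, and repeat each matrix $k$ times to get a list $M_1,\dots,M_{k\ell}$. Let $\Theta\ge\max_j\|M_j\|$ be an integer and $\rho=1/(4k\ell\Theta)$. Let $\mu$ be the measure defined by the maps
$$\phi_j(x)=\rho M_jx+j\un,\qquad1\le j\le k\ell,$$
with equal weights, and put $X_w=\phi_w(\supp\mu)$ and $r_w=\rho^{|w|}\|M_w\|$.

The map $\phi_j$ sends $[0,2k\ell]^D$ into $[j,j+\frac12]^D$, so the $X_j$ are disjoint. The coordinates of the difference of two points from distinct $X_j$ all have the same sign, and moduli between $1/2$ and $2k\ell$. Since $M_w$ is non-negative, two points whose codings have longest common prefix $w$ satisfy
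\begin{equation}\label{metric}
\tfrac12r_w\le|x-x'|_1\le2k\ell\,r_w.
\end{equation}
For $s\le-\eps$ define
$$Q(s)=\frac{\log k+h(s)+s\log\rho}{\log(k\ell)}.$$
The slopes of $h$ lie in $[0,1]$, so $Q$ is a decreasing bi-Lipschitz map onto $[Q(-\eps),+\infty)$. Also $Q(-\eps)\to1+\eps$ as $k\to\infty$. Fix $k$ with $1<Q(-\eps)<1+2\eps$. Let $s\le-\eps$ and $q=Q(s)$. We claim that $Z(q,r)=r^{-s+o(1)}$.

By the definition of $Q$, property (i) says that $\sum_wp_w^qr_w^s\le C_0$. Let $W_r$ be the set of words with $r_w\le4Dr$ that have no proper prefix with this property. By \eqref{metric}, the sets $X_w$, $w\in W_r$, partition $\supp\mu$ into pieces of diameter $O(r)$ at mutual distances greater than $2r$. As $s<0$,
$$Z(q,r)\le C\sum_{w\in W_r}p_w^q\le C'r^{-s}\sum_wp_w^qr_w^s\le C'C_0\,r^{-s}.$$

Conversely, let $(x,y)\in S$ maximise $x+sy$. Property (ii) gives $(k2^{x+o(1)})^n$ words of length $n$ with $r_w=(\rho2^{y+o(1)})^n$. Given a small $r$, choose $n\sim\log r/\log(\rho2^y)$ so that the corresponding sets $X_w$ have diameter at most $r/2$. Summing over these words,
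$$C\,Z(q,r)\ge\int\mu(B(\xi,r/2))^{q-1}\,d\mu(\xi)\ge\sum_wp_w^q=\big(k2^{x+o(1)}(k\ell)^{-q}\big)^n.$$
For the first inequality, cover $\supp\mu$ by the balls of radius $r/2$ around a maximal $r/2$-separated set, and split the doubled balls into boundedly many disjoint families. Now $k2^x(k\ell)^{-q}=(\rho2^y)^{-s}$, so the right-hand side is $r^{-s+o(1)}$. The claim follows.

Thus $\tau$ is the inverse function of $Q$ on $(1+2\eps,+\infty)$. It is differentiable at $q$ if and only if $h$ is differentiable at $\tau(q)$, that is, if and only if $\tau(q)$ is irrational. It remains to start from $\eps/2$ instead of $\eps$.
\end{proof}

\begin{proof}[Proof of part 2]
We go back to the list $M_1,\dots,M_\ell$. Let $N=D+2$ and $b=3N(\ell+1)$. Border each $M_a$ into a matrix $\widetilde M_a$ indexed by $\{0,\dots,N-1\}$, whose first and last columns vanish and whose first and last rows equal $(0,\un^TM_a,0)$. For $0\le i,j<N$ and $1\le a\le\ell$ put
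$$\gamma_{bi+3Na-j}=\widetilde M_a(i,j).$$
These indices form windows of $N$ consecutive integers. The windows are more than $N$ away from each other and from the ends of $\{0,\dots,N(b-1)\}$. Put $\gamma_k=\Gamma$, a large integer, for the other $k$ in this range, and $\gamma_k=0$ outside it. Let $\mu$ be the self-similar measure with maps $(x+k)/b$ and weights $\eta\gamma_k$, where $\eta$ normalises the sum. No row of $\widetilde M_a$ vanishes, so consecutive digits of positive weight differ by at most $N$. Hence $\supp\mu=[0,N]$, and $\mu$, being self-similar with infinite support, has no atoms.

For $0\le e<b$ define $T_e(i,j)=\gamma_{bi+e-j}$, $0\le i,j<N$. If $I_w\subset[0,1]$ is the $b$-adic interval with digits $w$, self-similarity gives
$$\mu(i+I_{ew})=\eta\sum_jT_e(i,j)\,\mu(j+I_w).$$
So the reduction $\bar\mu$ of $\mu$ modulo $1$ satisfies $\bar\mu(I_w)\asymp\eta^{|w|}\|T_w\|$. As $\bar\mu$ has support $[0,1]$, its spectrum can be computed with $b$-adic intervals.

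Call the digits $3Na$ special. We have $T_{3Na}=\widetilde M_a$. For a non-empty word $u$, the first and last rows of $\widetilde M_u$ each have sum $\|M_u\|$, and $\|\widetilde M_u\|=3\|M_u\|$. If $e$ is not special, the $N$ indices in a row of $T_e$ do not form a window, so that row has the entry $\Gamma$ in its first or last column. Consequently, if $w$ has $s$ non-special digits, which separate special words $u_0,\dots,u_s$, then
$$\|T_w\|\ge\Gamma^s\prod_{u_j\ne\emptyset}\|M_{u_j}\|.$$
By (i), for $q\le-\eps$,
$$\sum_w\|T_w\|^q\,2^{-|w|h(q)}\le\sum_{s\ge0}(C_0+1)^{s+1}\big(b(\Gamma/2)^{-\eps}\big)^s,$$
which is finite for large $\Gamma$. Property (ii), applied to special words, gives the matching lower bound at every length. Hence the spectrum of $\bar\mu$ on $(-\infty,-\eps]$ exists as a limit and equals $(h(q)+q\log\eta)/\log b$.
\end{proof}

Our constructions give no information on $(-\eps,0)$. They leave open whether the phase transitions of a self-similar measure can accumulate at $0$, and whether infinitely many of them can be positive.

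\end{document}
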